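\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}

\newcommand{\PP}{\operatorname{P}}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\VaR}{\operatorname{VaR}}
\newcommand{\1}{\bm{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\bar F}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Bootstrapping a heavy-tailed time series\\ at all horizons and all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

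\begin{document}
\maketitle

\begin{abstract}
Davis, Drees, Segers and Warcho\l{} [J.\ Econometrics (2018) 205, 508--525] estimate the spectral tail process of a regularly varying time series one lag at a time. We show that one sample suffices to reproduce the law of whole paths. In a block bootstrap, each extreme block is given a new height, drawn from a fitted Pareto law. Under geometric mixing and a bound on the extremogram, the resampled partial-sum path can be coupled with the true one with vanishing relative error. This holds for every tail index above one, simultaneously for all horizons, and on exactly the range of levels where the fitted marginal tail is accurate. It yields estimates of multi-period value-at-risk, drawdown and ruin levels far beyond the sample. For self-normalized inference on the mean, the same full-sample bootstrap is consistent without a bias condition, whether the variance is finite or not. The results apply to GARCH, APARCH and stochastic volatility models.
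\end{abstract}

\section{Introduction}

Serial extremal dependence matters in finance because losses accumulate. One wants to know how much can be lost in ten days or in ten years, how deep a drawdown can become, and how large the third worst day can be. These questions concern the path of cumulative returns, usually at levels that the sample has never reached.

The relevant limit theory changes with the horizon and the level. Long horizons and moderate levels lead to Gaussian or stable limits (Davis and Hsing, 1995; Basrak et al., 2018). Very high levels are reached by one cluster of extremes (Mikosch and Wintenberger, 2013, 2016). In between lies a transition zone, described by Nagaev (1979) for independent variables and by Peligrad et al.\ (2014) for linear processes. A user of these results has to decide which regime applies and then estimate its constants. The aim of this paper is a nonparametric procedure that is correct in all regimes at once.

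Let $(X_t)_{t\in\ZZ}$ be strictly stationary and regularly varying with index $\alpha>1$. Thus $\bF(y)=\PP[|X_0|>y]$ is regularly varying with index $-\alpha$ and, in the sense of finite-dimensional distributions,
\[
 \mathcal L\bigl((X_t/y)_{t\in\ZZ}\bigm| |X_0|>y\bigr)\to\mathcal L\bigl((Y_t)_{t\in\ZZ}\bigr),\qquad y\to\infty .
\]
Here $Y_t=|Y_0|\Theta_t$, where $|Y_0|$ is Pareto$(\alpha)$ and independent of the \emph{spectral tail process} $\Theta$. The latter satisfies the time-change formula
\begin{equation}\label{eq:tc}
 \EE[f(\Theta_{\cdot-i})]=\EE\bigl[f(\Theta/|\Theta_i|)\,|\Theta_i|^\alpha\bigr],\qquad i\in\ZZ,
\end{equation}
for measurable $f\ge0$ with $f(z)=0$ whenever $z_0=0$ (Basrak and Segers, 2009).

Davis et al.\ (2018) estimate the law of $\Theta_t$ at fixed lags and bootstrap their estimators. Later work treats several lags jointly (Drees et al., 2021), cluster functionals (Kulik and Soulier, 2020), and the constants in large deviation and stable limits (Buritic\'a et al., 2023). These are results on fixed functionals of the limiting cluster. Ordinary resampling does not give access to the paths either. It never produces a value above the sample maximum, and for $\alpha<2$ it fails already for the mean (Athreya, 1987; Lahiri, 1995). Subsampling repairs the second defect (McElroy and Politis, 2002; Bai et al., 2016; Frederiksen et al., 2026), but it approximates a weak limit and gives no relative accuracy for small probabilities.

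We modify the block bootstrap in one respect: an extreme block keeps its shape but receives a new Pareto height. The device itself is not new. Inflating observed extreme episodes goes back at least to de Haan and de Ronde (1998); see also Ferreira and de Haan (2014) and the resampling algorithms of Opitz et al.\ (2021). For independent data, Davidson and Flachaire (2007) and Taddy et al.\ (2016) bootstrap with a parametric tail, and M\"uller (2019) combines extreme value and normal approximations of sums.

Our contribution is the theory. We prove that the resampled partial-sum path can be coupled with the true one, in the uniform norm, with an error that is small relative to the level and a failure probability that is small relative to the probability of reaching that level. The statement is uniform over all horizons, including those much longer than the sample. It holds on a range of levels if and only if the fitted marginal tail is accurate there. In this sense, extrapolating the whole dependent path is no harder than extrapolating the law of one observation. We know of no earlier bootstrap result of this kind, even for independent data.

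Section~\ref{sec:method} describes the scheme and the notion of accuracy. The results are stated in Section~\ref{sec:theory} and applied to financial models in Section~\ref{sec:app}. Section~\ref{sec:proofs} contains the proofs.

\section{Methodology}\label{sec:method}

\subsection{Resampling}

Split $X_1,\ldots,X_n$ into $b=\lfloor n/r_n\rfloor$ consecutive blocks $B_1,\ldots,B_b$ of length $r_n$, and let $M_j$ be the largest absolute value in $B_j$. Choose a threshold $u_n$ and an estimator $\hat\alpha_n$ of $\alpha$, for instance the Hill estimator
\begin{equation}\label{eq:hill}
 \hat\alpha_n=\sum_{i=1}^n\1(|X_i|>u_n)\Big/\sum_{i=1}^n\log^+(|X_i|/u_n).
\end{equation}
Values $\hat\alpha_n\le1$ are replaced by $2$, say. To generate a bootstrap block, draw $j$ uniformly from $\{1,\ldots,b\}$, draw an independent Pareto$(\hat\alpha_n)$ variable $R$, and put
\begin{equation}\label{eq:scheme}
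 B^*=\begin{cases}B_j&\text{if }M_j\le u_n,\\ u_nR\,B_j/M_j&\text{if }M_j>u_n.\end{cases}
\end{equation}
Concatenate independent copies of $B^*$, placing the time origin uniformly within a block. Given the data, the resulting series $(X_t^*)_{t\in\ZZ}$ is stationary. We write $\PP^*$ and $\EE^*$ for conditional probability and expectation.

The series $X^*$ is regularly varying with index $\hat\alpha_n$. Its spectral tail process equals $B_{j,i+\cdot}/|B_{j,i}|$, padded with zeros, with probability proportional to $(|B_{j,i}|/M_j)^{\hat\alpha_n}\1(M_j>u_n)$. This is an estimator of the law of $\Theta$, close to the projection estimator of Drees et al.\ (2021). The marginal extrapolation implicit in \eqref{eq:scheme} is that of Weissman (1978),
\begin{equation}\label{eq:H}
 H_n(y)=\bF(y\wedge u_n)\,\{1\vee(y/u_n)\}^{-\hat\alpha_n},\qquad y\ge0.
\end{equation}

\subsection{Measuring accuracy}

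With $\mu=\EE X_0$ and $\mu^*=\EE^*X_0^*$, define
\[
 S_t=\sum_{i=1}^t(X_i-\mu),\qquad S_t^*=\sum_{i=1}^t(X_i^*-\mu^*),\qquad
 \|s\|_m=\max_{1\le t\le m}|s_t|,\qquad \pi(m,x)=\PP[\|S\|_m>x].
\]
We call $m$ the \emph{horizon} and $x$ the \emph{level}. For two random paths, let
\[
 d_m(S,S';x)=\inf\PP[\|S-S'\|_m>x],
\]
the infimum being over all couplings of their laws. For $S^*$ we always use the conditional law given the data. Gluing couplings gives $d_m(S,S'';x+x')\le d_m(S,S';x)+d_m(S',S'';x')$.

For $\eps\in(0,1)$ and $\bar x\in(0,\infty]$, we say that the bootstrap is \emph{$\eps$-accurate up to level $\bar x$} if
\begin{equation}\label{eq:acc}
 d_m(S,S^*;\eps x)\le\eps\,\pi(m,x)
\end{equation}
for all $m\ge1$ and all finite $x\in[\eps,\bar x]$ with $\pi(m,x)\le1-\eps$. The last restriction only removes levels that are almost certain to be exceeded. The coupling may depend on $(m,x)$. No time deformation is allowed, so \eqref{eq:acc} also controls the sizes, signs and dates of individual extremes.

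\section{Large-sample theory}\label{sec:theory}

\subsection{Consistency at all horizons and levels}

We assume that there are constants $C<\infty$ and $\rho,\eta,c_*\in(0,1)$ for which the following hold.
\begin{description}
\item[(A)] If $\EE X_0^2<\infty$, then $\sigma^2:=\sum_{t\in\ZZ}\cov(X_0,X_t)>0$. If $\alpha=2$, then $\PP[\sum_{t\in\ZZ}\Theta_t\ne0]>0$.
\item[(B)] The $\beta$-mixing coefficients of $X$ satisfy $\beta(t)\le C\rho^t$.
\item[(C)] $\PP[|X_t|>y\mid|X_0|>y]\le C(\rho^t+y^{-\eta})$ for all $t\ge0$ and $y>0$.
\item[(D)] $r_n/\log n\to\infty$, $\log r_n/\log n\to0$, $\hat\alpha_n\to\alpha$ in probability, and $\PP[n^{-1+c_*}\le\bF(u_n)\le n^{-c_*}]\to1$.
\end{description}
Condition (A) excludes telescoping sums and is void for $\alpha<2$. Both of its series converge absolutely, by Lemma~\ref{lem:block}. Condition (C) bounds the pre-asymptotic extremogram and limits the length of clusters. It allows both serial extremal dependence and independence. In (D), the threshold may depend on the data in any way.

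\begin{theorem}\label{thm:main}
Let $X$ be stationary and regularly varying with index $\alpha>1$, and assume (A)--(D). For any sequence $\bar x_n\in(0,\infty]$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\eps\in(0,1)$, with probability tending to one, the bootstrap is $\eps$-accurate up to level $\bar x_n$.
\item[(ii)] The marginal extrapolation is consistent:
\begin{equation}\label{eq:W}
 \sup_{0<y\le\bar x_n}\bigl|H_n(y)/\bF(y)-1\bigr|\to0\qquad\text{in probability.}
\end{equation}
\end{enumerate}
\end{theorem}

No rate is required for the convergence to the tail process, so its pre-asymptotic bias does not restrict the range of levels.

Let $\VaR_q(\xi)=\inf\{t:\PP[\xi>t]\le q\}$. Accuracy carries over to quantiles of all Lipschitz functionals of the path simultaneously.

\begin{corollary}\label{cor:risk}
Assume (A)--(D) and \eqref{eq:W}, and fix $\eps\in(0,1)$. With probability tending to one,
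\begin{equation}\label{eq:var}
 \VaR_{(1+\eps)q}(\psi(S))-\eps x_{m,q}\le\VaR_q(\psi(S^*))\le\VaR_{(1-\eps)q}(\psi(S))+\eps x_{m,q}
\end{equation}
for all $m\ge1$, all $q\in(0,1-\eps]$ with $x_{m,q}:=\VaR_q(\|S\|_m)\in[\eps,\bar x_n]$, and all $\psi:\RR^m\to\RR$ that are $1$-Lipschitz for $\|\cdot\|_m$.
\end{corollary}

Examples are the $m$-period loss $-S_m$ and the ruin functional $\max_{t\le m}(-S_t-ct)$ for any $c$. The maximal drawdown and the $k$th largest one-period loss are covered after division by two.

The next result makes the range of levels explicit.

\begin{corollary}\label{cor:range}
Assume (A)--(C), and let $r_n$ and a nonrandom $u_n$ satisfy (D). Put $k_n=n\bF(u_n)$.
\begin{enumerate}
\item[(a)] The estimator \eqref{eq:hill} is consistent. If $\bF(y)=Ay^{-\alpha}\{1+O(y^{-\lambda})\}$ with $A,\lambda>0$, then with this estimator Theorem~\ref{thm:main}(i) holds whenever $(k_n^{-1/2}+u_n^{-\lambda})\log\bar x_n\to0$. For $u_n=n^{1/(\alpha+2\lambda)}$, it holds up to any level
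\begin{equation}\label{eq:range}
 \bar x_n=\exp\bigl\{o\bigl(n^{\lambda/(\alpha+2\lambda)}\bigr)\bigr\}.
\end{equation}
\item[(b)] Suppose only that $\bF(y)\sim Ay^{-\alpha}$. Let $I_n\subset(1,\infty)$ be a confidence interval for $\alpha$ with asymptotic coverage at least $1-q_0$, and consider the bootstraps obtained by letting $\hat\alpha_n$ range over $I_n$. For every $\eps$, with asymptotic probability at least $1-q_0$, one of them is $\eps$-accurate up to level $\infty$.
\end{enumerate}
\end{corollary}

By part (b), the first-order uncertainty in all these risk measures is one-dimensional. Taking the smallest and largest bootstrap quantile over $I_n$ gives confidence bounds, with the tolerances in \eqref{eq:var}, that hold jointly over horizons, levels and functionals.

\begin{remark}
The range \eqref{eq:range} matches the minimax barrier for independent data. An estimator of $\bF$ with relative error $o_P(1)$ at $\bar x_n$ and $\bar x_n^{1/2}$ determines $\alpha$ up to $o_P(1/\log\bar x_n)$. Hall and Welsh (1984) show that, uniformly over tails of this form, $\alpha$ cannot be estimated at a rate faster than $n^{-\lambda/(\alpha+2\lambda)}$. Our own statements concern a fixed law.
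\end{remark}

\begin{remark}
The error in \eqref{eq:acc} is relative to $\pi(m,x)$. Events that are much rarer, such as two separate crises in the large deviation zone, are not resolved. Also, $S$ is centered at the true mean, so for uncentered sums the drift has to be specified or estimated separately.
\end{remark}

\subsection{Inference on the mean without a bias condition}

Under regular variation alone, \eqref{eq:W} can fail at the scale of $S_n$. At horizon $n$ the resulting error is only a scale factor.

\begin{theorem}\label{thm:mean}
Let $\alpha>1$ and assume (A)--(D). There are constants $c_n>0$ and functions of the sample $c_n^*>0$ such that $d_n(S/c_n,S^*/c_n^*;\eps)\to0$ in probability for every $\eps>0$. Moreover, the L\'evy distance between the law of
\[
 U_n=S_n\big/\max_{t\le n}|S_t-(t/n)S_n|
\]
and the conditional law of the same statistic computed from $S^*$ tends to zero in probability.
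\end{theorem}

The denominator of $U_n$ does not involve $\mu$, so $U_n$ can be inverted to give intervals for $\mu$. The resample has the full length $n$, and one need not know whether $\alpha$ is below, at or above $2$.

\section{Application}\label{sec:app}

We check the conditions for the models used by Davis et al.\ (2018). All have the form $X_t=\sigma_tZ_t$ with iid centered innovations. The $X_t$ are martingale differences, so (A) holds for $\alpha\ne2$.

In the APARCH(1,1) model, which contains GARCH(1,1),
\[
 \sigma_{t+1}^\nu=\omega+A_t\sigma_t^\nu,\qquad A_t=\alpha_1(|Z_t|-\gamma_1Z_t)^\nu+\beta_1,
\]
with $\omega,\alpha_1,\nu>0$, $\beta_1\ge0$ and $|\gamma_1|<1$. Take normal or Student innovations, and suppose $\EE A_0^{\alpha/\nu}=1$ with $\alpha>1$. Regular variation and (B) are classical for such recursions (Basrak et al., 2002; Meitz and Saikkonen, 2008). For (C), choose $0<e<\min(\alpha,\nu)$. Then $\rho=\EE A_0^{e/\nu}<1$, and subadditivity of $s\mapsto s^{e/\nu}$ gives
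\[
 \EE[|X_t|^e\mid Z_0,Z_{-1},\ldots]\le C(1+\rho^t\sigma_1^e),\qquad t\ge1.
\]
Independence of $\sigma_1$ and $Z_1$ implies $\PP[\sigma_1>y]\le C\bF(y)$. Hence, for $y\ge1$,
\[
 \EE[\sigma_1^e;|X_0|>y]\le y^e\bF(y)+\EE[\sigma_1^e;\sigma_1>y]\le Cy^e\bF(y),
\]
and Markov's inequality yields (C).

In the stochastic volatility model, $\log\sigma_t$ is a stationary Gaussian AR(1) process, independent of Student innovations with $\alpha$ degrees of freedom. Condition (B) is inherited from $\sigma$. Markov's inequality with exponent $3\alpha/4$ gives $\PP[|X_0|>y,|X_t|>y]\le Cy^{-3\alpha/2}$ for $t\ge1$. So (C) holds and $\Theta_t=0$ for $t\ne0$. Corollary~\ref{cor:range}(a) applies with $\lambda=2$.

For GARCH and stochastic volatility models with symmetric innovations, L\'evy's inequality, applied given $(|X_t|)$, shows that $\pi(m,x)\le4\PP[-S_m>x]$. The error in \eqref{eq:acc} is then small relative to the probability of an $m$-period loss above $x$, and hence to that of a drawdown above $x$.

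The scheme can also be applied to the products $X_tX_{t+h}$ of a GARCH process. They are regularly varying with index $\alpha/2$, and $\PP[|X_0X_h|>y^2]\asymp\bF(y)$ (Basrak et al., 2002). They inherit (B), and also (C) because $|X_0X_h|>y^2$ forces $|X_0|\vee|X_h|>y$. Theorem~\ref{thm:mean} therefore covers sample autocovariances when $2<\alpha<4$, where the normal approximation fails. This range contains the indices $3.17$ and $3.3$ that Davis et al.\ (2018) estimate for the S\&P500 and P\&G returns.

\section{Proofs}\label{sec:proofs}

At levels above a small power of $n$, we compare both $S$ and $S^*$ with the usual sum of a Gaussian part and Poisson clusters. At lower levels, the true path is concentrated near a small finite set, and its law can be learned directly.

Constants $C$ may change from line to line. Potter's bounds and Karamata's theorem are used without further mention. Fix an integer $p>\alpha+1$, put $\gamma=(1+\alpha)/2$, and let
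\[
 V(y)=\EE[X_0^2\wedge y^2]=\int_0^y2s\bF(s)\,ds\ \ge\ y^2\bF(y).
\]
Then $y^2\bF(y)/V(y)\to(1-\alpha/2)_+$, and $V$ is slowly varying if $\alpha\ge2$.

Finite vectors are padded with zeros and regarded as elements of $\ell^1=\ell^1(\ZZ)$. For a random block $B$ of length $L$, write
\[
 M=|B|_\infty,\qquad T=\sum_tB_t,\qquad\tau(y)=L^{-1}\var\{T\1(M\le y)\}.
\]
Let $\cS(B)$ be the centered partial-sum path of the stationary series obtained by concatenating independent copies of $B$ with a uniform phase. Thus $S^*=\cS(B^*)$. We write $\tau_L$ for the function $\tau$ of $B^L=(X_1,\ldots,X_L)$, and $\tau^*$ for that of $B^*$. For scale-invariant $g$, put $G_g(y)=\EE[g(B);M>y]$. Integration by parts gives
\begin{equation}\label{eq:parts}
 \EE[g(B)M^j;u<M\le y]=u^jG_g(u)-y^jG_g(y)+\int_u^yjs^{j-1}G_g(s)\,ds,\qquad j>0.
\end{equation}

We use two known coupling results. First, the joint law of $k+1$ segments of $X$, separated by at least $\ell$ observations, is within total variation distance $k\beta(\ell)$ of the product of their laws (Eberlein, 1984). Second, independent centered variables $\xi_j$ can be coupled with independent centered normal variables $\xi_j'$ of the same variances so that
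\begin{equation}\label{eq:sak}
 \PP\Bigl[\max_k\Bigl|\sum_{j\le k}(\xi_j-\xi_j')\Bigr|>a\Bigr]\le C_pa^{-p}\sum_j\EE|\xi_j|^p,\qquad a>0,
\end{equation}
where $C_p$ depends only on $p$ (Sakhanenko, 1985; see Shao, 1995).

\begin{lemma}\label{lem:block}
Let $N_m(y)=\sum_{t=1}^m\1(|X_t|>y)$ and $X_t^{(y)}=X_t\1(|X_t|\le y)$. There are $c_0>0$ and $\rho_1<1$ such that the following hold for $y\ge1$, $L\le y^{c_0}$, $B=B^L$ and all $m\ge1$.
\begin{enumerate}
\item[(a)] $\EE[(\sum_{t=1}^L|X_t|\wedge y)^p]\le CLy^p\bF(y)$ and $\EE[(|B|_1/M)^p;M>y]\le CL\bF(y)$.
\item[(b)] $\var N_m(y)\le Cm\bF(y)$ and $\PP[N_m(y)>0]\ge m\bF(y)/\{C+m\bF(y)\}$.
\item[(c)] $|\cov(X_0^{(y)},X_t^{(y)})|\le C\rho_1^{|t|}V(y)$ for all $t$.
\item[(d)] $Y\in\ell^1$ almost surely. If $i\to\infty$ and $L-i\to\infty$, the law of $B_{i+\cdot}/y$ given $|X_i|>y$ converges weakly in $\ell^1$ to that of $Y$.
\end{enumerate}
\end{lemma}

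\begin{proof}
Take $c_0<\eta/\max(p,2\alpha+5)$.

(a) Expand $N_L(s)^p$, order the indices and retain the first and last exceedance. By (C),
\[
 \EE N_L(s)^p\le CL\bF(s)\sum_{h=0}^{L-1}(h+1)^{p-2}(\rho^h+s^{-\eta})\le CL\bF(s)(1+L^ps^{-\eta}).
\]
Since $\sum_t|X_t|\wedge y=\int_0^yN_L(s)\,ds$ and $\alpha+\eta<p$, Minkowski's inequality bounds the $L^p$ norm of this sum by $CL^{1/p}y\bF(y)^{1/p}(1+Ly^{-\eta/p})$. This is the first claim. For the second, apply it at level $2^{j+1}y$ on $\{2^jy<M\le2^{j+1}y\}$ and sum over $j\ge0$.

(b) Bound the covariances from above by (C) at lags up to $K\log(2y)$, and by $\beta(t)$ at larger lags, with $K$ large. The second claim is the inequality $\PP[N>0]\ge(\EE N)^2/\EE N^2$.

(c) Let $t\ge1$ and $v=\rho^{-t/4}$. Truncation at $y\wedge v$ gives a covariance of absolute value at most $4v^2\beta(t)\le C\rho^{t/2}$. Suppose $v<y$, and let $\xi\le\xi'$ be the ordered values of $|X_0|\wedge y$ and $|X_t|\wedge y$. Raising the truncation level from $v$ to $y$ changes the covariance by at most
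\[
 \EE[\xi\xi';\xi'>v]+2\EE|X_0|\,\EE[|X_0|;|X_0|>v].
\]
The second term decays geometrically in $t$ because $\alpha>1$. Split the first according to whether $\xi\le v^{-\eta/4}\xi'$. It is at most
\[
 2v^{-\eta/4}V(y)+v^{\eta/4}\EE[\xi^2;\xi>v^{1/2}]\le\bigl\{2v^{-\eta/4}+Cv^{\eta/4}(\rho^t+v^{-\eta/2})\bigr\}V(y),
\]
by (C) at levels above $v^{1/2}$. Finally, $V(y)\ge V(1)>0$.

(d) For $t\ne0$, condition (C) at level $y/t^2$ gives
\[
 \PP[|X_t|>y/t^2\mid|X_0|>y]\le C|t|^{2\alpha+2}(\rho^{|t|}+t^2y^{-\eta}).
\]
Letting $y\to\infty$ and using the Borel--Cantelli lemma, we get $Y\in\ell^1$. The sum of these bounds over $h<|t|\le L$ tends to zero as $y\to\infty$ and then $h\to\infty$. So the $\ell^1$ mass beyond lag $h$ is negligible, and finite-dimensional convergence implies the claim.
\end{proof}

To locate a cluster we use an anchor, as in Kulik and Soulier (2020), randomized so as to be continuous. For $z\in\ell^1\setminus\{0\}$ put
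\[
 w(z)=\frac{(|z_0|-|z|_\infty/2)_+}{\sum_t(|z_t|-|z|_\infty/2)_+}.
\]
This function is continuous and scale-invariant, and $\sum_iw(z_{i+\cdot})=1$. Define $\theta$, a random element $Q$ of $\ell^1$, and $\kappa$ by
\[
 \theta\EE f(Q)=\EE\bigl[w(\Theta)|\Theta|_\infty^\alpha f(\Theta/|\Theta|_\infty)\bigr],\qquad\kappa=\theta\EE\Bigl(\sum_tQ_t\Bigr)^2.
\]
If $D\subset\ell^1$ is invariant under shifts and scalings, then \eqref{eq:tc} gives $\PP[\Theta\in D]=\EE[w(\Theta)\1_D(\Theta)\sum_i|\Theta_i|^\alpha]$. Hence $\theta>0$, and (A) implies $\kappa>0$ when $\alpha=2$.

For bounded continuous $f$, let $g_{i,f}(B)=w(B_{i+\cdot})f(B_{i+\cdot}/M)$. On $\{M>y\}$ this vanishes unless $|B_i|>y/2$. Apply Lemma~\ref{lem:block}(d) at level $y/2$ and integrate out $|Y_0|$. For $B=B^L$ with $L\to\infty$ and $\log L=o(\log y)$, bounded convergence gives
\begin{equation}\label{eq:shape}
 \frac1L\sum_{i=1}^L\bigl|G_{g_{i,f}}(y)/\bF(y)-\theta\EE f(Q)\bigr|\to0.
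\end{equation}
Lemma~\ref{lem:block}(a) now shows that $\EE|Q|_1^p<\infty$ and, by uniform integrability, that
\begin{equation}\label{eq:kappa}
 G_{(T/M)^2}(y)=\{\kappa+o(1)\}L\bF(y).
\end{equation}

Define $\varsigma_y^2=\sigma^2$ if $\EE X_0^2<\infty$, $\varsigma_y^2=\kappa V(y)$ if $\alpha=2$ and $\EE X_0^2=\infty$, and $\varsigma_y^2=0$ if $\alpha<2$. By (A), $\varsigma_y^2\asymp V(y)$ as $y\to\infty$ whenever $\alpha\ge2$.

\begin{lemma}\label{lem:var}
Let $L\to\infty$, $\log L=o(\log u)$ and $u\le y$. Then $\tau_L(y)\le CV(y)$ and
\begin{equation}\label{eq:incr}
 \tau_L(y)=\tau_L(u)+\kappa\{V(y)-V(u)\}+O\bigl(u^2\bF(u)+y^2\bF(y)\bigr)+o(V(y)).
\end{equation}
If $\alpha\ge2$, then $\tau_L(y)=\varsigma_y^2+o(V(y))$.
\end{lemma}

\begin{proof}
Let $s^2(y)=\sum_t\cov(X_0^{(y)},X_t^{(y)})$. By Lemma~\ref{lem:block}(c), $s^2(y)\le CV(y)$, and $\sum_{t=1}^LX_t^{(y)}$ has variance $Ls^2(y)+O(V(y))$. This sum differs from $T\1(M\le y)$ only on $\{M>y\}$. By Lemma~\ref{lem:block}(a) and H\"older's inequality, the difference has second moment $O(Ly^2\bF(y))$. So $\tau_L(y)\le CV(y)$, and $\tau_L(y)=s^2(y)+o(V(y))$ if $\alpha\ge2$.

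For \eqref{eq:incr}, compute $\EE[T^2;u<M\le y]$ from \eqref{eq:parts} and \eqref{eq:kappa}. The squared means at the two truncation levels differ by at most $2\EE|T|\,\EE[|T|;M>u]=O(L^2u\bF(u))=o(1)$.

If $\EE X_0^2<\infty$, then $s^2(y)\to\sigma^2$ by dominated convergence. If $\alpha=2$ and $\EE X_0^2=\infty$, use \eqref{eq:incr} with $L=\lceil\log u\rceil$ and with $u$ growing so slowly that $V(u)=o(V(y))$. This gives $s^2(y)\sim\kappa V(y)$.
\end{proof}

Let $W$ be a standard Brownian motion. For $\delta,h>0$, let $(t_k,R_k,Q^{(k)})$ be the points of an independent Poisson process on $\ZZ\times(\delta,\infty)\times\ell^1$. Its intensity is $\theta h$ times the product of counting measure, $\alpha s^{-\alpha-1}ds$ and the law of $Q$. Denote by $J^{\delta,h}$ the centered partial-sum path of the stationary series $\sum_kR_kQ^{(k)}_{t-t_k}$. Then
\begin{equation}\label{eq:tv}
 \EE\sum_{t=1}^m|J^{\delta,h}_t-J^{\delta,h}_{t-1}|\le C_\delta mh.
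\end{equation}
The next proposition will be applied to true blocks and to bootstrap blocks. Its bound is proportional to $m$ even if $m$ is smaller than the block length.

\begin{proposition}\label{prop:iid}
Fix a countable family $\mathcal F=\{f_1\equiv1,f_2,\ldots\}$ of continuous functions $\ell^1\to[0,1]$ that determines weak convergence of finite measures. Consider sequences of random blocks $B$, of length $L$, and of numbers $h>0$ and $m\ge1$. Suppose that, for every $\delta>0$ and $f\in\mathcal F$,
\begin{enumerate}
\item[(i)] $L^{-1}\sum_{i=1}^L|G_{g_{i,f}}(\delta)/h-\theta\delta^{-\alpha}\EE f(Q)|\to0$;
\item[(ii)] $\EE[|B|_1^p;M\le\delta]\le\{C_0\delta^{p-\alpha}+o(1)\}Lh$;
\item[(iii)] $\EE[|B|_1^\gamma;M>\delta]=O(Lh)$ and $\EE|B|_1\to0$.
\end{enumerate}
Then, for all $a,\delta>0$ and with $C$ depending only on $p$ and $C_0$,
\[
 d_m\bigl(\cS(B),\tau(\delta)^{1/2}W+J^{\delta,h};a\bigr)\le\{Ca^{-p}\delta^{p-\alpha}+o(1)\}\,mh.
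\]
\end{proposition}

\begin{proof}
We repeatedly use a consequence of the uniform phase. Suppose that each block carries nonnegative masses, placed at times measured from the start of the block, identically distributed across blocks and independent of the phase. Then the expected total mass in the window $\{1,\ldots,m\}$ is $m/L$ times the expected mass of one block.

\emph{Step 1: separation.} By (i) and (iii), $q=\PP[M>\delta]\sim\theta\delta^{-\alpha}Lh\to0$. Represent each block as $IB'+(1-I)B''$, with independent $I$, $B'$, $B''$, where $I$ is Bernoulli$(q)$ and $B'$, $B''$ have the laws of $B$ given $M>\delta$ and $M\le\delta$. In the second term, replace $I$ by an independent copy. The mean is unchanged, and the path changes in expected norm by at most $2(m/L)q\EE|B''|_1=o(mh)$. Given the phase, the path is now the sum of independent versions of $\cS(B\1(M\le\delta))$ and $\cS(B\1(M>\delta))$.

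\emph{Step 2: small blocks.} Let $D_j$ be the $j$th copy of $B\1(M\le\delta)$, with the mean per unit time subtracted from each of its $L$ entries. By (ii), $\omega:=L^{-1}\EE|D_j|_1^p\le\{C\delta^{p-\alpha}+o(1)\}h$. Given the phase, apply \eqref{eq:sak} to the sums of the at most $m/L$ complete blocks in the window. Realize the normal variables as the increments of $\tau(\delta)^{1/2}W$ over these blocks. The error exceeds $a/4$ with probability at most $Ca^{-p}m\omega$.

At any time, at most two incomplete blocks remain to be accounted for. Let $A_j$ be the $\ell^1$ mass of $D_j$ inside the window. Then
\[
 \EE\sum_jA_j^p\le\EE\sum_jA_j|D_j|_1^{p-1}=m\omega.
\]
If block $j$ has $l_j$ entries in the window, the oscillation of $\tau(\delta)^{1/2}W$ over this stretch has $p$th moment at most $C(l_j\tau(\delta))^{p/2}\le Cl_j\omega$, because $(L\tau(\delta))^{p/2}\le L\omega$. These bounds add up to $Cm\omega$. By Markov's inequality, the small-block path is within $a/2$ of $\tau(\delta)^{1/2}W$ except with probability $Ca^{-p}m\omega$.

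\emph{Step 3: large blocks.} Let $\Pi=\sum_{k:1\le t_k\le L}R_kQ^{(k)}_{\cdot-t_k}$. We claim that there is a coupling with
\begin{equation}\label{eq:wass}
 \EE|B\1(M>\delta)-\Pi|_1=o(Lh).
\end{equation}
Let $\Lambda_i=h^{-1}\EE[w(B_{i+\cdot});M>\delta,B_{i+\cdot}\in\cdot\,]$, and let $\Lambda=\theta\int_\delta^\infty\PP[sQ\in\cdot\,]\,\alpha s^{-\alpha-1}ds$. Take a $1$-Lipschitz function $\phi$ on $\ell^1$ with $\phi(0)=0$, and put $\phi_i(z)=\phi(z_{\cdot-i})$. Then
\[
 \EE\phi(B\1(M>\delta))-\EE\phi(\Pi)=h\sum_{i=1}^L\int\phi_i\,d(\Lambda_i-\Lambda)+O(L^2h^2),
\]
uniformly in $\phi$. The remainder comes from configurations with two or more Poisson points. By (iii), truncating $\phi$ at $\pm K$ changes the right-hand side by $O(K^{1-\gamma}Lh)$.

Let $\varrho_i$ be the supremum of $|\int\phi\,d(\Lambda_i-\Lambda)|$ over $1$-Lipschitz $\phi$ bounded by $K$, and choose $i$ uniformly at random. By (i), every subsequence has a further subsequence along which the $i$th term in (i) tends to zero almost surely, for all $f\in\mathcal F$ and all thresholds $\delta+s$ with rational $s\ge0$. This gives joint weak convergence of height and shape, so $\varrho_i\to0$. The total masses of the $\Lambda_i$ are uniformly integrable by (i), and therefore $L^{-1}\sum_i\varrho_i\to0$. Letting $K\to\infty$, Kantorovich duality proves \eqref{eq:wass}.

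Use this coupling independently in every block. The uncentered paths then differ in expected norm by $o(mh)$, and so do their centerings. Given the phase, $W$ and $J^{\delta,h}$ are constructed independently, with laws that do not depend on the phase. Hence they are independent, and Markov's inequality completes the proof.
\end{proof}

Errors will first be measured against an explicit quantity. Put
\[
 z=z(m,x)=\frac{x^2}{mV(x)},\qquad\Delta_\eps=\eps m\bF(x)+e^{-z/\eps},\qquad\cR_\zeta=\{(m,x):x\ge\zeta,\ z\ge\zeta\}.
\]
On $\cR_\zeta$ we have $m\bF(x)\le1/\zeta$ and $m\le Cx^2$. Moreover, any fixed multiple of $\Delta_{\eps'}$ is below $\Delta_\eps$ on $\cR_\zeta$ once $\eps'$ is small. Since $a$ and $\eps$ are arbitrary in what follows, constant factors in front of $a$ and $\Delta_\eps$ are harmless.

\begin{lemma}\label{lem:gap}
For all $a,\eps,\zeta>0$ there is $K$ such that $d_m(S,\cS(B^L);ax)\le\Delta_\eps$ whenever $(m,x)\in\cR_\zeta$ and $L\ge K\log(2+x)$.
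\end{lemma}

\begin{proof}
We argue along sequences with $L/\log(2+x)\to\infty$. If $x$ is bounded, so is $m$, and the two laws are within total variation distance $m/L\to0$, while $\Delta_\eps$ is bounded below. So let $x\to\infty$, and choose $\ell\asymp\log x$ with $\beta(\ell)\le\bF(x)$.

Condition on the phase. Let $N$ be the number of blocks that start in $\{2,\ldots,m\}$, so that $\EE N\le m/L$ and $N\le\lceil m/L\rceil$. Call the first $\ell$ indices of each such block a gap. The two series can be coupled to agree in the window outside the gaps, except with probability $N\beta(\ell)$. In either series, the gap segments are within total variation distance $N\beta(\ell)$ of $N$ independent copies of $B^\ell$. It remains to bound the centered partial sums along these copies.

Truncate their entries at $x$. This has an effect with probability at most $N\ell\bF(x)$, and it changes the centering by $O(N\ell x\bF(x))=o(x)$. By Lemma~\ref{lem:block}, the $\ell^1$ norm of a centered truncated copy has $p$th moment at most $C\ell x^p\bF(x)$, and its sum has variance at most $C\ell V(x)$. By \eqref{eq:sak} and the Gaussian maximal inequality, the partial sums exceed $ax/2$ in absolute value with probability at most
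\[
 CN\ell\bF(x)+2\exp\{-x^2/(CN\ell V(x))\}.
\]
The first term and the coupling errors have expectation $O(m\bF(x)\ell/L)=o(m\bF(x))$. If $m\ge L$, the second term is at most $2\exp\{-zL/(C\ell)\}$. If $m<L$, it is $o(\bF(x))$, because $N\le1$ and $V(x)\le x\EE|X_0|$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $Z^{\delta,x}=\varsigma_xW+xJ^{\delta,\bF(x)}$. For all $a,\eps,\zeta>0$ and every sufficiently small $\delta>0$, there is $x_0$ such that $d_m(S,Z^{\delta,x};ax)\le\Delta_\eps$ for all $(m,x)\in\cR_\zeta$ with $x\ge x_0$.
\end{lemma}

\begin{proof}
Let $x\to\infty$ and $L=\lceil\log^2x\rceil$. By Lemma~\ref{lem:gap}, we may replace $S$ by $\cS(B^L)$. Proposition~\ref{prop:iid} applies to $B^L/x$ with $h=\bF(x)$: condition (i) is \eqref{eq:shape}, and (ii) and (iii) follow from Lemma~\ref{lem:block}(a) and \eqref{eq:parts}. Its error is below $\eps m\bF(x)$ for small $\delta$. It remains to replace the coefficient $\tau_L(\delta x)^{1/2}$ of $W$ by $\varsigma_x$. With $e=|\tau_L(\delta x)-\varsigma_x^2|/V(x)$,
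\begin{equation}\label{eq:swap}
 \PP\bigl[|\tau_L(\delta x)^{1/2}-\varsigma_x|\,\|W\|_m>ax\bigr]\le2\exp\{-a^2z/(2e)\}.
\end{equation}
By Lemma~\ref{lem:var}, $e\to0$ if $\alpha\ge2$, and $\limsup e\le C\delta^{2-\alpha}$ if $\alpha<2$.
\end{proof}

\begin{lemma}\label{lem:pi}
For every $\eps\in(0,1)$ there are $\zeta,\eps'>0$ such that $x\ge\eps$ and $\pi(m,x)\le1-\eps$ imply $(m,x)\in\cR_\zeta$ and $\Delta_{\eps'}\le\eps\pi(m,x)$.
\end{lemma}

\begin{proof}
If $|X_t|>2x+|\mu|+1$ for some $t\in\{1,\ldots,m\}$, then $\|S\|_m>x$. So Lemma~\ref{lem:block}(b) gives
\begin{equation}\label{eq:low1}
 \pi(m,x)\ge m\bF(x)/\{C+m\bF(x)\}.
\end{equation}
For the pairs considered, $m\bF(x)$ is therefore bounded, and $m\bF(x)\le C\pi(m,x)$. If $\alpha<2$, or if $x$ stays bounded, then $1/z\le Cm\bF(x)$. Both claims follow in these cases, since $e^{-z/\eps'}\le\eps'/z$.

Let $\alpha\ge2$. Adding an independent variable to a centered normal one cannot increase the probability of a symmetric interval. Since $\varsigma_x^2\asymp V(x)$, Lemma~\ref{lem:approx} gives, for any $\zeta,\eps''>0$ and all $(m,x)\in\cR_\zeta$ with $x$ large,
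\begin{equation}\label{eq:low2}
 \pi(m,x)\ge\PP[|\varsigma_xW_m|>2x]-\Delta_{\eps''}\ge\PP[|W_1|>C_1z^{1/2}]-\Delta_{\eps''},
\end{equation}
where $C_1$ depends only on the law of $X$.

Suppose that $z<\zeta$ along a sequence with $x\to\infty$. Apply \eqref{eq:low2} at the horizon $m'=\lfloor x^2/(\zeta V(x))\rfloor\le m$, for which $m'\bF(x)\to0$. We obtain $\liminf\pi(m,x)\ge\PP[|W_1|>C_1\zeta^{1/2}]$, which exceeds $1-\eps$ for small $\zeta$. This proves the first claim.

For $z\ge\zeta$ we have $\PP[|W_1|>C_1z^{1/2}]\ge e^{-C_2z}$. Taking $\eps''$ small in \eqref{eq:low2} gives $e^{-C_2z}\le2\pi(m,x)+m\bF(x)\le C\pi(m,x)$. Hence $\Delta_{\eps'}\le C\{\eps'+e^{-\zeta(1/\eps'-C_2)}\}\pi(m,x)$ for small $\eps'$.
\end{proof}

We now turn to the sample. Write $r=r_n$, $u=u_n$ and $H=H_n$. From here on $G_g$ refers to $B^r$, $G_g^*$ refers to $B^*$, and $\hat G_g(y)=b^{-1}\sum_{j=1}^bg(B_j)\1(M_j>y)$.

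\begin{lemma}\label{lem:lln}
Let $\bar u_n=\sup\{y:\bF(y)\ge n^{-1+c_*}\}$. For large $n$ and every measurable $g$ with $|g|\le r^p$,
\[
 \EE\sup_{0\le y\le\bar u_n}|\hat G_g(y)-G_g(y)|/\bF(y)\le n^{-c_*/3}.
\]
\end{lemma}

\begin{proof}
Treat even and odd blocks separately. Each family is within total variation distance $b\beta(r)$ of an independent one. This is smaller than any power of $1/n$, while the supremum is at most $Cnr^p$, so we may assume independence. Symmetrize, order the blocks by decreasing $M_j$, and apply Doob's inequality. This bounds the expected supremum of the error over $y\ge s$ by
\[
 Cr^p\{\PP[M>s]/b\}^{1/2}\le Cr^{p+1}\{\bF(s)/n\}^{1/2}.
\]
Use this on $[0,1]$ and on the $O(\log n)$ dyadic intervals that cover $[1,\bar u_n]$. After division by $\bF$, the total is $O(r^{p+1}n^{-c_*/2}\log n)$.
\end{proof}

Apply the lemma and Markov's inequality to the $r^2+4$ functions
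\[
 1,\quad T/M,\quad(T/M)^2,\quad(|B|_1/M)^p,\quad g_{i,f_k}\ \ (i,k\le r).
\]
They are scale-invariant, so \eqref{eq:scheme} gives $G_g^*(y)=\hat G_g(y\wedge u)\{1\vee(y/u)\}^{-\hat\alpha_n}$. With probability tending to one, all of them therefore satisfy
\begin{equation}\label{eq:key}
 \sup_{y\ge0}\Bigl|\frac{G_g^*(y)}{H(y)}-\frac{G_g(y\wedge u)}{\bF(y\wedge u)}\Bigr|\le n^{-c_*/4}.
\end{equation}
Call a sample \emph{good} if \eqref{eq:key} and the bounds on $\bF(u)$ in (D) hold and $|\hat\alpha_n-\alpha|\le e_n$. When \eqref{eq:W} is assumed, we also require the supremum there to be at most $e_n$. If $e_n\to0$ slowly enough, the sample is good with probability tending to one. Along good samples, $u$ exceeds a positive power of $n$. Put $V^*(y)=\int_0^y2sH(s)\,ds$.

\begin{lemma}\label{lem:boot}
There is $c_1>0$ such that $|\mu^*-\mu|\le n^{-c_1}$ for all good samples and large $n$. Consider any sequence of good samples and of levels $x$ with $\liminf\log x/\log n>0$. Then $B^*/x$ satisfies the hypotheses of Proposition~\ref{prop:iid} for any $h\sim H(x)$, with $C_0$ depending only on the law of $X$. Moreover, $\tau^*(x)\le CV^*(x)$. If $\alpha\ge2$, then $x^2H(x)=o(V^*(x))$ and
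\begin{equation}\label{eq:taustar}
 \tau^*(x)=\tau_r(x\wedge u)+\kappa\{V^*(x)-V(x\wedge u)\}+o(V^*(x)).
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $y$ denotes levels above some fixed positive power of $n$, so that $\log r=o(\log(y\wedge u))$. Since $\hat\alpha_n\to\alpha$, we have $H(sy)/H(y)\to s^{-\alpha}$ locally uniformly in $s>0$, and $H$ obeys Potter's bounds at these levels, uniformly in $n$. In particular,
\[
 \liminf\frac{V^*(y)}{y^2H(y)}\ge\int_0^12s^{1-\alpha}\,ds,
\]
which is infinite for $\alpha\ge2$. Condition (i) follows from \eqref{eq:shape} and \eqref{eq:key}. In the same way, Lemma~\ref{lem:block}(a) and \eqref{eq:kappa} give
\begin{equation}\label{eq:gstar}
 G^*_{(|B|_1/M)^p}(y)\le CrH(y),\qquad G^*_{(T/M)^2}(y)=\{\kappa+o(1)\}rH(y).
\end{equation}

Let $y\le u$. By \eqref{eq:parts} with lower limit $0$ and by \eqref{eq:key}, the true and bootstrap expectations of $T$, $T^2$ and $|B|_1^p$ on $\{M\le y\}$ differ by at most
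\begin{equation}\label{eq:mom}
 2n^{-c_*/4}\EE(|X_0|\wedge y)^j,\qquad j=1,2,p\ \text{respectively}.
\end{equation}
So the bootstrap expectation of $|B|_1^p$ on $\{M\le y\}$ is at most $Cry^pH(y)$. For $y>u$, the additional part on $\{u<M\le y\}$ obeys the same bound, by \eqref{eq:parts} and \eqref{eq:gstar}, and $u^pH(u)\le y^pH(y)$. This proves (ii).

Since $|B|_1^\gamma\le(|B|_1/M)^pM^\gamma$ and $\gamma<\alpha$, the same two relations bound the bootstrap expectation of $|B|_1^\gamma$ on $\{M>y\}$ by $Cry^\gamma H(y)$. Also, $\EE^*|B^*|_1\le r\int_0^\infty G_1^*(s)\,ds\le Cr^2=o(x)$. This proves (iii).

Integrating $G^*_{T/M}-G_{T/M}$ separately over $[0,u]$ and $(u,\infty)$ gives $|\mu^*-\mu|=O(n^{-c_*/4}+u\bF(u))$, which is polynomially small.

Finally, \eqref{eq:mom} gives $\tau^*(y)=\tau_r(y)+o(V(y))$ for $y\le u$. For $y>u$, \eqref{eq:parts} and \eqref{eq:gstar} give
\[
 \tau^*(y)=\tau^*(u)+\kappa\{V^*(y)-V(u)\}+O\bigl(u^2H(u)+y^2H(y)\bigr)+o(V^*(y)),
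\]
as the squared means differ by $O(r^3u\bF(u))=o(1)$. The $O$-term is $O(V^*(y))$ for all $\alpha$, and $o(V^*(y))$ for $\alpha\ge2$. With Lemma~\ref{lem:var}, both claims about $\tau^*$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:W}. By Lemma~\ref{lem:pi}, it suffices to show, for all $a,\eps,\zeta>0$, that with probability tending to one
\begin{equation}\label{eq:goal}
 d_m(S,S^*;ax)\le\Delta_\eps\qquad\text{for all }(m,x)\in\cR_\zeta\text{ with }x\le\bar x_n.
\end{equation}
We prove this for $x\le n^c$ with some $c>0$, and for $x>n^c$ with every $c>0$.

\emph{Low levels.} Rounding $x$ down to a power of two changes $z$ and $\bF(x)$ by bounded factors. We may thus assume that $x$ is a power of two.

We first show that there is $K_1$ with the following property. For each $(m,x)\in\cR_\zeta$ there is a set of at most $(2+x)^{K_1}$ paths such that $S$ lies within $4ax$ of one of them, except with probability $2\Delta_\eps$. For bounded $x$, the horizon is bounded and this is tightness. For large $x$, by Lemma~\ref{lem:approx}, it suffices to cover the two parts of $Z^{\delta,x}$ for a fixed $\delta$.

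Divide $[0,m]$ into $K$ equal intervals. The probability that $\varsigma_xW$ moves by more than $ax$ from its initial value on one of them is at most $2K\exp(-a^2Kz/C)$. This is below $e^{-z/\eps}$ for large $K$. Otherwise $\varsigma_xW$ is within $2ax$ of one of $(2K+1)^K$ step functions.

By \eqref{eq:tv}, the total variation of $J^{\delta,\bF(x)}$ exceeds a large $K$ with probability at most $\eps m\bF(x)$. Follow a path of variation at most $K$ by a step function, which is reset to the nearest multiple of $a$ whenever the error exceeds $a$. There are at most $2K/a$ resets, and hence at most $(Cm)^{2K/a}$ such step functions. Since $m\le Cx^2$, the property follows.

Let $S^\circ=\cS(B^r)$. By Lemma~\ref{lem:gap} and (D), $d_m(S,S^\circ;ax)\le\Delta_\eps$ for large $n$ and all $(m,x)\in\cR_\zeta$ with $x\le n$. So for each such pair there are at most $(2+x)^{K_1}$ disjoint, nonrandom Borel cells of diameter at most $10ax$ whose union contains $S^\circ$, except with probability $3\Delta_\eps$.

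Let $S^\dagger$ be the bootstrap path without the rescaling in \eqref{eq:scheme}, centered at $\mu$. Up to time $m$ it is a function of the phase and of $m$ drawn blocks. Take two conditionally independent replicates. Two of their $2m$ block indices are equal or adjacent with probability at most $6m^2/b$. Otherwise the blocks are within total variation distance $2m\beta(r)$ of independent ones. Computing the first two moments of $\PP^*[S^\dagger\in D]$ in this way gives, for every Borel set $D$,
\[
 \EE\bigl(\PP^*[S^\dagger\in D]-\PP[S^\circ\in D]\bigr)^2\le C\{m^2/b+m\beta(r)\}\le Cm^2n^{-2/3}.
\]
Sum the absolute errors over all cells, all dyadic $x\le n^c$ and all $m\le Cx^2$. For small $c$, the expectation of the sum is at most $n^{-1/4}$. So with probability tending to one the sum is at most $n^{-1/5}$. Matching the two laws cell by cell then gives, for all these pairs,
\[
 d_m(S^\circ,S^\dagger;10ax)\le3\Delta_\eps+n^{-1/5}.
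\]
For a good sample, a drawn block in the window is rescaled with probability at most $m\hat G_1(u)\le2mrn^{-c_*}$. If none is, then $\|S^\dagger-S^*\|_m\le mn^{-c_1}$ by Lemma~\ref{lem:boot}. Now $m\le Cn^{2c}$ and, for large $n$, $\Delta_\eps\ge n^{-(\alpha+1)c}$. For small $c$, therefore, $n^{-1/5}+2mrn^{-c_*}\le\Delta_\eps$ and $mn^{-c_1}\le ax$. Altogether $d_m(S,S^*;12ax)\le5\Delta_\eps$.

\emph{High levels.} Take any sequence of good samples and of pairs $(m,x)\in\cR_\zeta$ with $n^c<x\le\bar x_n$. By \eqref{eq:W}, $H(x)\sim\bF(x)$ and $V^*(\delta x)\sim V(\delta x)$ for $\delta\le1$. By Lemma~\ref{lem:boot}, Proposition~\ref{prop:iid} applies to $B^*/x$ with $h=\bF(x)$. If $\alpha\ge2$, comparing \eqref{eq:taustar} with \eqref{eq:incr} gives
\[
 \tau^*(\delta x)=\tau_r(\delta x)+o(V(x))=\varsigma_x^2+o(V(x)).
\]
If $\alpha<2$, then eventually $\tau^*(\delta x)\le C\delta^{2-\alpha}V(x)$. As in \eqref{eq:swap}, it follows that $d_m(S^*,Z^{\delta,x};ax)\le\Delta_\eps$ eventually, for small $\delta$. Lemma~\ref{lem:approx} gives the same bound for $S$. The sequence was arbitrary, so the bound is uniform over good samples and pairs. This proves \eqref{eq:goal}.

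\emph{Necessity.} Assume statement (i) and take $m=1$. Since $\mu^*\to\mu$ in probability and $\bF$ is regularly varying, \eqref{eq:acc} implies that $\PP^*[|X_1^*|>y]/\bF(y)\to1$ in probability, uniformly in $u\le y\le\bar x_n$. No entry of a block exceeds its height in absolute value, so \eqref{eq:scheme} gives
\[
 \PP^*[|X_1^*|>y]=(y/u)^{-\hat\alpha_n}\PP^*[|X_1^*|>u],\qquad y\ge u.
\]
Dividing the relation at $y$ by the relation at $u$ yields \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
At $x=x_{m,q}$ we have $\pi(m,x)\le q$. By \eqref{eq:acc}, $\PP^*[\psi(S^*)>t+\eps x]\le\PP[\psi(S)>t]+\eps q$ for all $t$, and likewise with $S$ and $S^*$ interchanged. Inverting these inequalities gives \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
(a) We have $1/\hat\alpha_n=\int_u^\infty N_n(s)s^{-1}ds/N_n(u)$. By Lemma~\ref{lem:block}(b) and Minkowski's inequality, numerator and denominator have standard deviations $O(k_n^{1/2})$. Hence
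\[
 \frac1{\hat\alpha_n}=\int_1^\infty\frac{\bF(us)}{\bF(u)}\,\frac{ds}s+O_P(k_n^{-1/2}),
\]
and the integral tends to $1/\alpha$. Under the stated expansion, $\hat\alpha_n-\alpha=O_P(k_n^{-1/2}+u^{-\lambda})$. Moreover, $H(y)/\bF(y)=\{1+O(u^{-\lambda})\}(y/u)^{\alpha-\hat\alpha_n}$ for $y\ge u$. This gives \eqref{eq:W}.

(b) The choice $\hat\alpha_n\equiv\alpha$ satisfies (D), and it satisfies \eqref{eq:W} with $\bar x_n=\infty$. Intersect the event in Theorem~\ref{thm:main}(i) with $\{\alpha\in I_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
We work along good samples. For large $n$, define $x$ and $x^*$ by $nV(x)=x^2$ and $nV^*(x^*)=(x^*)^2$. Both are at least a constant times $n^{1/2}$, so Lemmas~\ref{lem:approx} and~\ref{lem:boot} apply.

Let $\alpha<2$. Karamata's theorem below $u$ and direct integration above $u$ give $y^2H(y)/V^*(y)\to1-\alpha/2$ at $y=\delta x^*$, for each $\delta>0$. Thus $H(x^*)\sim\bF(x)=:h$, with $nh\to1-\alpha/2$, and eventually $n\tau^*(\delta x^*)/(x^*)^2\le C\delta^{2-\alpha}$. By Lemma~\ref{lem:approx} and Proposition~\ref{prop:iid}, both $d_n(S/x,J^{\delta,h};\eps)$ and $d_n(S^*/x^*,J^{\delta,h};\eps)$ tend to zero as $n\to\infty$ and then $\delta\to0$. Take $c_n=x$ and $c_n^*=x^*$.

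Let $\alpha\ge2$. Now $n\bF(x)\to0$ and $nH(x^*)\to0$, so the Poisson terms vanish by \eqref{eq:tv}. Relation \eqref{eq:taustar} and Lemma~\ref{lem:var} show that $\tau^*(x^*)\asymp V^*(x^*)$. Indeed, $\kappa>0$ if $\alpha=2$, while $V^*(x^*)-V(x^*\wedge u)\to0$ if $\alpha>2$. Take $c_n=n^{1/2}\varsigma_x\asymp x$ and $c_n^*=\{n\tau^*(x^*)\}^{1/2}\asymp x^*$. Lemma~\ref{lem:approx}, and Proposition~\ref{prop:iid} with $\delta=1$, couple $S/c_n$ and $S^*/c_n^*$ with $n^{-1/2}W$ up to errors that tend to zero in probability.

In both cases $\|S\|_n/c_n$ is tight. The claim about $U_n$ follows once its denominator, divided by $c_n$, is bounded away from zero in probability. For $\alpha\ge2$, this ratio converges in law to the supremum of the absolute value of a Brownian bridge. For $\alpha<2$, the denominator is at least $\max_{t\le n}|X_t-\bar X_n|/2$, where the sample mean $\bar X_n$ is $O_P(1)$. By Lemma~\ref{lem:block}(b), $\liminf_n\PP[\max_{t\le n}|X_t|>sx]\to1$ as $s\downarrow0$.
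\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Athreya, K.~B. (1987). Bootstrap of the mean in the infinite variance case. \emph{Ann.\ Statist.} 15.
\item Bai, S., M.~S. Taqqu and T.~Zhang (2016). A unified approach to self-normalized block sampling. \emph{Stochastic Process.\ Appl.} 126.
\item Basrak, B., R.~A. Davis and T.~Mikosch (2002). Regular variation of GARCH processes. \emph{Stochastic Process.\ Appl.} 99.
\item Basrak, B., H.~Planini\'c and P.~Soulier (2018). An invariance principle for sums and record times of regularly varying stationary sequences. \emph{Probab.\ Theory Related Fields} 172.
\item Basrak, B. and J.~Segers (2009). Regularly varying multivariate time series. \emph{Stochastic Process.\ Appl.} 119.
\item Buritic\'a, G., T.~Mikosch and O.~Wintenberger (2023). Large deviations of $\ell^p$-blocks of regularly varying time series and applications to cluster inference. \emph{Stochastic Process.\ Appl.} 161.
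\item Davidson, R. and E.~Flachaire (2007). Asymptotic and bootstrap inference for inequality and poverty measures. \emph{J.\ Econometrics} 141.
\item Davis, R.~A., H.~Drees, J.~Segers and M.~Warcho\l{} (2018). Inference on the tail process with application to financial time series modelling. \emph{J.\ Econometrics} 205. arXiv:1604.00954.
\item Davis, R.~A. and T.~Hsing (1995). Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann.\ Probab.} 23.
\item de Haan, L. and J.~de Ronde (1998). Sea and wind: multivariate extremes at work. \emph{Extremes} 1.
\item Drees, H., A.~Jan{\ss}en and S.~Neblung (2021). Cluster based inference for extremes of time series. \emph{Stochastic Process.\ Appl.} 142.
\item Eberlein, E. (1984). Weak convergence of partial sums of absolutely regular sequences. \emph{Statist.\ Probab.\ Lett.} 2.
\item Ferreira, A. and L.~de Haan (2014). The generalized Pareto process; with a view towards application and simulation. \emph{Bernoulli} 20.
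\item Frederiksen, J.~F., M.~Matsui and R.~S. Pedersen (2026). Heavy tails and predictive ability testing. arXiv:2605.16866.
\item Hall, P. and A.~H. Welsh (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann.\ Statist.} 12.
\item Kulik, R. and P.~Soulier (2020). \emph{Heavy-Tailed Time Series}. Springer.
\item Lahiri, S.~N. (1995). On the asymptotic behaviour of the moving block bootstrap for normalized sums of heavy-tail random variables. \emph{Ann.\ Statist.} 23.
\item McElroy, T. and D.~N. Politis (2002). Robust inference for the mean in the presence of serial correlation and heavy-tailed distributions. \emph{Econometric Theory} 18.
\item Meitz, M. and P.~Saikkonen (2008). Ergodicity, mixing, and existence of moments of a class of Markov models with applications to GARCH and ACD models. \emph{Econometric Theory} 24.
\item Mikosch, T. and O.~Wintenberger (2013). Precise large deviations for dependent regularly varying sequences. \emph{Probab.\ Theory Related Fields} 156.
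\item Mikosch, T. and O.~Wintenberger (2016). A large deviations approach to limit theory for heavy-tailed time series. \emph{Probab.\ Theory Related Fields} 166.
\item M\"uller, U.~K. (2019). Refining the central limit theorem approximation via extreme value theory. \emph{Statist.\ Probab.\ Lett.} 155.
\item Nagaev, S.~V. (1979). Large deviations of sums of independent random variables. \emph{Ann.\ Probab.} 7.
\item Opitz, T., D.~Allard and G.~Mariethoz (2021). Semi-parametric resampling with extremes. \emph{Spatial Statistics} 42.
\item Peligrad, M., H.~Sang, Y.~Zhong and W.~B. Wu (2014). Exact moderate and large deviations for linear processes. \emph{Statist.\ Sinica} 24.
\item Sakhanenko, A.~I. (1985). Estimates in an invariance principle (in Russian). \emph{Trudy Inst.\ Mat.} 5, Nauka, Novosibirsk.
\item Shao, Q.-M. (1995). Strong approximation theorems for independent random variables and their applications. \emph{J.\ Multivariate Anal.} 52.
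\item Taddy, M., H.~F. Lopes and M.~Gardner (2016). Scalable semiparametric inference for the means of heavy-tailed distributions. arXiv:1602.08066.
\item Weissman, I. (1978). Estimation of parameters and large quantiles based on the $k$ largest observations. \emph{J.\ Amer.\ Statist.\ Assoc.} 73.
\end{list}

\end{document}
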